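\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Def}{Definition}
\newenvironment{proof}{\noindent{\textbf{Proof }}}{$\Box$\medskip}

\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mcY}{\mathcal{Y}}
\newcommand{\mcZ}{\mathcal{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\prt}{\mathsf{prt}}
\newcommand{\rec}{\mathsf{rec}}
\newcommand{\trec}{\widetilde{\mathsf{rec}}}
\newcommand{\srec}{\mathsf{srec}}
\newcommand{\disc}{\mathsf{disc}}
\newcommand{\tsdisc}{\widetilde{\mathsf{sdisc}}}
\newcommand{\cadv}{\mathsf{cadv}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\RC}{\mathsf{RC}}
\newcommand{\bs}{\mathsf{bs}}
\newcommand{\pub}{\mathsf{pub}}
\newcommand{\tdeg}{\widetilde{\mathsf{deg}}}
\newcommand{\tribes}{\mathsf{Tribes}}
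\newcommand{\LNE}{\mathsf{LNE}}

\begin{document}
\title{Short Proofs for the Partition Bound in Communication Complexity and Query Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jain and Klauck showed that their {\em partition bound} dominates the rectangle and $\gamma_2$ bounds in communication complexity, that it dominates the approximate degree and the classical adversary bound in query complexity, and that it beats the last two quadratically on the $\tribes$ function. We give short proofs of these results which never pass to a dual program. In the query model we turn a solution of the linear program into a {\em distance} between inputs. The comparison with the adversary bound and the lower bound for $\tribes$ then take one triangle inequality each. The constants improve, and the bound for $\tribes$ extends from error below $1/16$ to error below $1/2$.
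\end{abstract}

\section{Introduction}

A randomized protocol cuts its inputs into rectangles at random, and a randomized decision tree cuts them into subcubes. Recording only how likely each piece is to occur gives a linear program, the partition bound of Jain and Klauck~\cite{JK}. Their main result is that this one lower bound subsumes the earlier general methods in both models, and can be much stronger. In the numbering of the arXiv version, the result consists of Theorem~1 and the comparison with $\gamma_2$ for communication, and of Theorems~3 and~4 for queries. In this paper we prove these inequalities directly from the definitions, with the same or better parameters.

\subsection{Communication Complexity}

The long argument here is the comparison with the $\gamma_2$ bound of Linial and Shraibman~\cite{LS}. Jain and Klauck go from $\gamma_2$ to smooth discrepancy, then to a distributional form of the smooth rectangle bound, and then to its linear program. This takes four lemmas, the dual descriptions of the bounds involved, and a fact from~\cite{LS} which rests on Grothendieck's inequality.

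We bypass these equivalences. After a shift and a rescaling, a solution of the smooth rectangle program is already a matrix of the kind that $\gamma_2$ asks for. Bounding $\gamma_2$ through a sum of rectangles is an old idea~\cite{LS}, and the closest work is by Laplante, Lerays and Roland~\cite{LLR}, who compare the nuclear norm with a partition bound for distributions by way of zero-communication protocols.

Four of the five parts of Theorem~1 in~\cite{JK} are close to immediate, and we claim no new idea for them. The remaining part, an upper bound on deterministic communication, is only sketched there. We prove it for any output set, by rounding as in Karchmer, Kushilevitz and Nisan~\cite{KKN} and running a majority version of the protocol of Aho, Ullman and Yannakakis~\cite{AUY}. As a by-product we remove its dependence on the input length.

\subsection{Query Complexity}

Most of the simplification is in this model. Jain and Klauck use three separate arguments for block sensitivity, the adversary bound and $\tribes$. The first is a dual solution checked in three cases. The second truncates and renormalizes a primal solution and then reaches a contradiction at a hybrid input. The third is a dual solution on three classes of inputs, checked by counting each class inside every subcube. The later lower bounds for AND-OR trees of Harsha and Jain~\cite{HJ} and of G\"o\"os and Jayram~\cite{GJ} also construct dual solutions.

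We replace the three arguments by one definition: the distance from $x$ to $y$ is the weight of the subcubes that contain $x$ but not $y$. Inputs with different values are far apart, while the distances from any input to its $n$ neighbors add up to at most the logarithm of the partition bound. Each of the three results follows in a few lines, with no counting in subcubes and no parameters to tune.

Several ingredients have earlier sources. The hybrid input and the hard inputs for $\tribes$ are those of~\cite{JK}; see also the intersection lemma for fractional certificates of Kulkarni and Tal~\cite{KT}. The sum of the distances to the neighbors is an average conical junta degree, as studied in~\cite{GJ} and compared with randomized certificate complexity by Ben-David, Hatami and Tal~\cite{BHT}. Triangle inequalities between transcript distributions are familiar from information complexity~\cite{BJKS,JKS}. What we observe is that the linear program alone supports such an argument, with no algorithm behind it.

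\section{Communication Complexity Bounds}
We first recall the bounds and then compare them. Throughout the paper, sets are finite, logarithms are binary, and $\epsilon\geq0$. Functions may be partial unless they are called total, and $f^{-1}$ is the domain of $f$.

\subsection{Definitions}
Let $f:\mcX\times\mcY\to\mcZ$. The letter $R$ ranges over rectangles, and $\one_R$ is the indicator function of $R$. We write $\D(f)$ for deterministic and $\R^\pub_\epsilon(f)$ for public-coin communication complexity. As in~\cite{JK}, each leaf of a protocol carries an output.

\subsubsection{The Bounds of Jain and Klauck}

\begin{Def}[Partition Bound]
$\prt_\epsilon(f)$ is the minimum of $\sum_{z,R}w_{z,R}$ over weights $w_{z,R}\geq0$ with
\[
\forall (x,y):\ \sum_z\sum_{R\ni(x,y)}w_{z,R}=1,
\qquad
\forall (x,y)\in f^{-1}:\ \sum_{R\ni(x,y)}w_{f(x,y),R}\geq1-\epsilon .
\]
\end{Def}

\begin{Def}[Smooth Rectangle Bound]
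$\srec^z_\epsilon(f)$ is the minimum of $\sum_Rw_R$ over weights $w_R\geq0$ such that $p=\sum_Rw_R\one_R$ lies in $[1-\epsilon,1]$ on $f^{-1}(z)$ and in $[0,\epsilon]$ on the rest of $f^{-1}$. Put $\srec_\epsilon(f)=\max_z\srec^z_\epsilon(f)$.
\end{Def}

\subsubsection{Earlier Bounds}
Below, $\lambda$ is a probability distribution on $f^{-1}$.

\begin{Def}[Rectangle Bound]
Dropping the requirement $p\leq1$ from the previous definition gives $\rec^z_\epsilon(f)$ and $\rec_\epsilon(f)$. With $F=f^{-1}(z)$, the conventional (corruption) form is
\[
\trec^z_\epsilon(f)=\max_{\lambda:\,\lambda(F)\geq1/2}\ \min\Big\{\frac1{\lambda(R\cap F)}:\ \epsilon\,\lambda(R\cap F)>\lambda(R\setminus F)\Big\}.
\]
\end{Def}

\begin{Def}[$\gamma_2$ Bound]
For a real matrix $M$, $\gamma_2(M)$ is the minimum, over factorizations $M=UV$, of the largest $\ell_2$ norm of a row of $U$ times the largest $\ell_2$ norm of a column of $V$. For Boolean $f$, $\gamma_2^\alpha(f)$ is the least $\gamma_2(M)$ subject to $1\leq(-1)^{f(x,y)}M(x,y)\leq\alpha$ on $f^{-1}$.
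\end{Def}

\begin{Def}[Smooth or Generalized Discrepancy]
For Boolean $g$ let $\disc^\lambda(g)=1/\max_R|\E_\lambda[(-1)^g\one_R]|$. For Boolean $f$, $\tsdisc_\delta(f)$ is the supremum of $\disc^\lambda(g)$ over all $\lambda$ and $g$ with $\lambda(f\neq g)<\delta$.
\end{Def}

\begin{Def}[Fooling Set]
For total $f$, a set $S\subseteq f^{-1}(z)$ is a fooling set if no monochromatic rectangle contains two of its elements.
\end{Def}

\subsection{Comparison between bounds}
Parts 1--5 of the next theorem contain Theorem~1 of~\cite{JK}. Part~6 is the comparison with $\gamma_2$ and generalized discrepancy.

\begin{Thm}\label{thm:cc}
Let $f:\mcX\times\mcY\to\mcZ$ and $z\in\mcZ$.
\begin{enumerate}
\item $\R^\pub_\epsilon(f)\geq\log\prt_\epsilon(f)$.
\item $\prt_\epsilon(f)\geq\srec_\epsilon(f)$.
\item $\srec_\epsilon(f)\geq\rec_\epsilon(f)$. If $0<\epsilon<1/2$, then also $\rec^z_\epsilon(f)\geq\frac{1-2\epsilon}4\,\trec^z_{2\epsilon}(f)$.
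\item If $f$ is total and $|\mcX|,|\mcY|\leq2^n$ with $n\geq1$, then $\D(f)=O((\log\prt_0(f)+\log n)^2)$.
\item If $f$ is total and $S$ is a fooling set, then $\prt_0(f)\geq|S|$.
\item If $f$ is Boolean, $\epsilon<1/2$, $\alpha\geq1/(1-2\epsilon)$ and $\delta>0$, then
\[
2\,\srec^z_\epsilon(f)+1\ \geq\ \max\big\{(1-2\epsilon)\,\gamma_2^\alpha(f),\ (1-2\epsilon-2\delta)\,\tsdisc_\delta(f)\big\}.
\]
\end{enumerate}
\end{Thm}

\begin{proof}
\begin{enumerate}
\item Given a protocol of cost $c$, let $w_{z,R}$ be the probability over the coins that $R$ is a leaf with output $z$. The constraints say that every input reaches one leaf, and that this leaf is correct with probability at least $1-\epsilon$. The total weight is the expected number of leaves, at most $2^c$.

\item For each $z$, the weights $w_R=w_{z,R}$ are feasible for $\srec^z_\epsilon(f)$. Indeed, every input in $f^{-1}$ carries weight $1$, of which at most $\epsilon$ has a wrong label.

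\item Dropping a constraint cannot raise a minimum. For the second claim let $\lambda$ attain $k=\trec^z_{2\epsilon}(f)$. Every $R$ satisfies
\[
\lambda(R\cap F)-\frac{\lambda(R\setminus F)}{2\epsilon}\leq\frac1k,
\]
because $\lambda(R\cap F)\leq1/k$ whenever the left side is positive. Summing with optimal weights $w_R$ gives $\rec^z_\epsilon(f)/k\geq(1-\epsilon)\lambda(F)-(1-\lambda(F))/2\geq(1-2\epsilon)/4$.

\item Let $K=\prt_0(f)$. At error $0$, all rectangles of positive weight are monochromatic. Sample $t=\lceil2nK\rceil$ of them independently, in proportion to their weights. A given input is missed with probability $(1-1/K)^t<4^{-n}$, so some sample covers all inputs. Fix one as a common list.

If a listed rectangle has $x$ among its rows and is row-disjoint from at least a quarter of the list, Alice names it, and the rectangles row-disjoint from it are deleted. Otherwise Bob tries the same with $y$ and columns. They repeat until neither can move. A listed rectangle $R$ containing $(x,y)$ is never deleted. At the end, therefore, more than half of the list shares both a row and a column with $R$, and so $f(x,y)$ is the majority color of the list. There are at most $\log_{4/3}t$ moves of $O(\log t)$ bits each.

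\item Each element of $S$ carries weight $1$, and no rectangle of positive weight contains two of them.

\item Let $p$ be optimal for $\srec^z_\epsilon(f)$, and put $s=2\,\srec^z_\epsilon(f)+1$ and $M=(-1)^z(2p-1)$. Then
\[
1-2\epsilon\leq(-1)^fM\leq1\ \text{ on }f^{-1},
\qquad M=\sum_Rc_R\one_R\ \text{ with }\ \sum_R|c_R|\leq s .
\]
Let $U(x,R)=\sqrt{|c_R|}$ if $x$ is a row of $R$, let $V(R,y)=\mathrm{sign}(c_R)\sqrt{|c_R|}$ if $y$ is a column of $R$, and let all other entries be $0$. Then $M=UV$, so $\gamma_2(M)\leq s$, and the matrix $M/(1-2\epsilon)$ proves the first bound. For the second, $\lambda(f\neq g)<\delta$ implies
\[
1-2\epsilon-2\delta\leq\E_\lambda[(-1)^gM]\leq s/\disc^\lambda(g).
\]
\end{enumerate}
\end{proof}

For comparison, Lemma~2 and Corollary~1 of~\cite{JK} combine to an inequality of the type in Part~6 for $\epsilon<1/8$ and $\alpha=2/\epsilon-1$, with a worse constant.

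The next corollary goes beyond~\cite{JK} and is not used later. It comes from repeating the sampling in Part~4.

\begin{Cor}\label{cor:nolog}
Every total $f$ satisfies $\D(f)=O(\log^2\prt_0(f))$.
\end{Cor}
\begin{proof}
Deleting repeated rows and columns preserves $D=\D(f)$ and does not increase $K=\prt_0(f)$, so assume there are none. Assume also that $f$ is not constant, so $K\geq2$. Consider the $0/1$ matrix with rows $x$ and columns $(y,z)$ which records whether $f(x,y)=z$. It is a sum of at most $2^D$ matrices of rank one, one for each leaf. A basis of its columns therefore gives a set $J\subseteq\mcY$, with $|J|\leq2^D$, on which the rows of $f$ are pairwise distinct.

Sample $t=\lceil K(D+1)\rceil$ rectangles as before. They fail to cover $\{x\}\times J$ with probability at most $2^De^{-t/K}\leq1/2$, so some sample covers this set for at least half of all $x$. Two such rows which meet the same sampled rectangles agree on $J$, and hence are equal. Thus $|\mcX|\leq2^{t+1}$, and by symmetry $|\mcY|\leq2^{t+1}$. Part~4 with $n=t+1$ gives $\sqrt D=O(\log K+\log(D+1))$, which forces $\sqrt D=O(\log K)$.
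\end{proof}

The closest result we know of is by Davis et al.~\cite{DHPTU}, who bound $\D(f)$ by a polynomial in the public-coin zero-error complexity, also with no dependence on the input length.

\subsection{Separations between bounds}
Jain and Klauck show that the square in Part~4 is needed, using the list non-equality function (see~\cite{KN}). Here each player holds $n$ strings of $n$ bits, and $\LNE(x,y)=1$ iff $x_i\neq y_i$ for all $i$. We follow their construction, with random subsets in place of parities.

\begin{Thm}
$\D(\LNE)\geq n^2$, while $\log\prt_0(\LNE)\leq3n$.
\end{Thm}
\begin{proof}
The matrix of $\LNE$ is the $n$-th tensor power of the nonsingular $2^n\times2^n$ non-equality matrix, so its rank is $2^{n^2}$ and $\D(\LNE)\geq n^2$.

In one coordinate, spread weight $4$ evenly over the rectangles $S\times\overline S$ with $S\subseteq\{0,1\}^n$. This puts weight $1$ on every unequal pair and none on the equal pairs. The equal pairs are partitioned by $2^n$ singletons. Now classify the inputs by their first equal coordinate, if any, and cover each class by a product of these weightings, leaving later coordinates free. The total weight is $4^n+\sum_{k=0}^{n-1}4^k2^n\leq8^n$.
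\end{proof}

\section{Query Complexity Bounds}
We now introduce the distance and use it to compare the query bounds.

\subsection{Definitions}
Let $f:\{0,1\}^n\to\mcZ$. In this section $\D(f)$ and $\R_\epsilon(f)$ denote deterministic and randomized query complexity. An {\em assignment} $A$ fixes the values of $|A|$ positions, and $x\in A$ means that $x$ has these values. A {\em cell} is a pair $(z,A)$; it has {\em label} $z$ and {\em contains} the inputs $x\in A$. Flipping the positions in $B\subseteq[n]$ turns $x$ into $x^B$, and $x^i$ stands for $x^{\{i\}}$. Writing $f(x)\neq f(y)$ presupposes $x,y\in f^{-1}$.

\subsubsection{Partition Bound}
\begin{Def}[Partition Bound]
$\prt_\epsilon(f)$ is the minimum of $\sum_{z,A}w_{z,A}2^{|A|}$ over weights $w_{z,A}\geq0$ with
\[
\forall x:\ \sum_z\sum_{A\ni x}w_{z,A}=1,
\qquad
\forall x\in f^{-1}:\ \sum_{A\ni x}w_{f(x),A}\geq1-\epsilon .
\]
\end{Def}

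Fix an optimal solution. On the cells containing $x$ its weights form a probability distribution, and we call a sample from it a {\em random cell of $x$}.

\begin{Def}[Distance]
For $x,y\in\{0,1\}^n$, let $d(x,y)$ be the total weight of the cells that contain $x$ but not $y$.
\end{Def}

\subsubsection{Earlier Bounds}
All of the following are taken to be $0$ when $f$ is constant.

\begin{Def}[Certificates and Block Sensitivity]
A certificate for $x\in f^{-1}$ is an assignment $A\ni x$ containing no $y$ with $f(y)\neq f(x)$. $\C(f)$ is the least $k$ such that every $x\in f^{-1}$ has a certificate of size at most $k$. A block $B$ is sensitive for $x$ if $f(x^B)\neq f(x)$, and $\bs(f)$ is the largest number of disjoint sensitive blocks of one input.
\end{Def}

\begin{Def}[Randomized Certificate Complexity~\cite{Aar,JK}]
$\RC_\epsilon(f)$ is the least $k$ such that for every $x\in f^{-1}$ some randomized $k$-query algorithm always accepts $x$, and accepts each $y$ with $f(y)\neq f(x)$ with probability at most $\epsilon$.
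\end{Def}

\begin{Def}[Approximate Degree]
For Boolean $f$, $\tdeg_\epsilon(f)$ is the least degree of a polynomial $p$ with $0\leq p\leq1$ on $\{0,1\}^n$ and $|p-f|<\epsilon$ on $f^{-1}$.
\end{Def}

\begin{Def}[Classical Adversary Bound~\cite{LM}]
With each $p_x$ ranging over the probability distributions on $[n]$,
\[
\cadv(f)=\min_{\{p_x\}}\ \max_{f(x)\neq f(y)}\ \Big(\sum_{i:x_i\neq y_i}\min\{p_x(i),p_y(i)\}\Big)^{-1}.
\]
\end{Def}

\subsection{Comparison between bounds}
The following lemma lists all that we need to know about $d$.

\begin{Lem}\label{lem:d}
Let $x,y\in\{0,1\}^n$ and $B\subseteq[n]$.
\begin{enumerate}
\item[(a)] $d$ is symmetric and satisfies the triangle inequality.
\item[(b)] If $f(x)\neq f(y)$, then $d(x,y)\geq1-2\epsilon$.
\item[(c)] $d(x,x^B)\leq\sum_{i\in B}d(x,x^i)$, and $d(x,x^B)\geq d(x,x^i)$ for each $i\in B$.
\item[(d)] $\sum_{i=1}^nd(x,x^i)\leq\log\prt_\epsilon(f)$.
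\end{enumerate}
\end{Lem}
\begin{proof}
\begin{enumerate}
\item[(a)] The cells containing both $x$ and $y$ have weight $1-d(x,y)$, which gives symmetry. For any $r$, a cell that contains $x$ but not $y$ is counted in $d(x,r)$ or in $d(r,y)$.
\item[(b)] A cell containing both inputs has the wrong label for one of them, so such cells weigh at most $2\epsilon$.
\item[(c)] $d(x,x^B)$ is the probability that a random cell of $x$ fixes some position in $B$.
\item[(d)] The sum is $\E|A|$ for a random cell of $x$, and $2^{\E|A|}\leq\E\,2^{|A|}\leq\prt_\epsilon(f)$ by convexity.
\end{enumerate}
\end{proof}

Each part of the next theorem implies the part with the same number in Theorem~3 of~\cite{JK}. Parts~3--5 are sharper. The versions there are $\log\prt_{\epsilon/4}(f)\geq\epsilon\,\bs(f)+\log\epsilon-2$ in Part~3, error $2\epsilon/(1-2\epsilon)$ in Part~4, and $(1-4\epsilon)\cadv(f)+\log\epsilon$ in Part~5.

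\begin{Thm}\label{thm:query}
Let $f:\{0,1\}^n\to\mcZ$, and in Parts 3--6 let $\epsilon<1/2$.
\begin{enumerate}
\item $\R_\epsilon(f)\geq\frac12\log\prt_\epsilon(f)$.
\item $\log\prt_0(f)\geq\C(f)$.
\item $\log\prt_\epsilon(f)\geq(1-2\epsilon)\,\bs(f)$.
\item If $\epsilon>0$, then $\log\prt_\epsilon(f)\geq\RC_{\epsilon/(1-2\epsilon)}(f)+\log\epsilon$.
\item $\log\prt_\epsilon(f)\geq(1-2\epsilon)\,\cadv(f)$.
\item If $\epsilon>0$ and $f$ is Boolean, then $\log\prt_\epsilon(f)\geq\tdeg_{2\epsilon}(f)+\log\epsilon$.
\item If $f$ is total and Boolean, then $\D(f)=O(\log\prt_0(f)\cdot\log\prt_{1/3}(f))$ and $\D(f)=O(\log^3\prt_{1/3}(f))$.
\end{enumerate}
\end{Thm}

\begin{proof}
We may assume that $f$ is not constant. Let $L=\log\prt_\epsilon(f)$. For Parts~4 and~6, call a cell {\em small} if $|A|\leq L-\log\epsilon$. Any other cell has $2^{|A|}>\prt_\epsilon(f)/\epsilon$, so together the other cells weigh less than $\epsilon$.
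\begin{enumerate}
\item Given a randomized tree of depth $c$, weight each cell by the probability that it is a leaf. This is feasible as in Theorem~\ref{thm:cc}. Each tree has at most $2^c$ leaves, all with $|A|\leq c$, so the objective is at most $4^c$.

\item At error $0$, a random cell of $x\in f^{-1}$ is always a certificate for $x$. Its expected size is the sum in (d).

\item If $B_1,\ldots,B_b$ are disjoint sensitive blocks of $x$, then (b), (c) and (d) give
\[
(1-2\epsilon)b\leq\sum_jd(x,x^{B_j})\leq\sum_id(x,x^i)\leq L .
\]

\item Draw a random cell of $x$ conditioned on being small with label $f(x)$, an event of probability at least $1-2\epsilon$. Query its positions and accept iff it contains the input. Then $x$ is always accepted. If $f(y)\neq f(x)$, the cells which accept $y$ have the wrong label for $y$, so $y$ is accepted with probability at most $\epsilon/(1-2\epsilon)$.

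\item Let $f(x)\neq f(y)$. Among the positions where $x$ and $y$ differ, let $B$ consist of those with $d(x,x^i)\leq d(y,y^i)$, and $B'$ of the others. Then $x^B=y^{B'}$, so (b), (a) and (c) give
\[
1-2\epsilon\leq d(x,y)\leq d(x,x^B)+d(y,y^{B'})\leq\sum_{i:x_i\neq y_i}\min\{d(x,x^i),d(y,y^i)\}.
\]
By (d), $L>0$ and there are distributions with $p_x(i)\geq d(x,x^i)/L$ for all $x$ and $i$. They show that $\cadv(f)\leq L/(1-2\epsilon)$.

\item Let $p=\sum w_{1,A}\one_A$, summed over the small cells with label $1$. The indicator $\one_A$ has degree $|A|$, so $p$ has degree at most $L-\log\epsilon$. Now $p(x)$ is the probability that a random cell of $x$ is small with label $1$. Hence it lies in $[0,1]$, is at most $\epsilon$ if $f(x)=0$, and exceeds $1-2\epsilon$ if $f(x)=1$.

\item By Parts~2 and~3 it suffices that $\C(f)\leq\bs(f)^2$ and $\D(f)\leq\C(f)(\bs(f)+1)$. We recall the standard proofs, due to Nisan~\cite{Nis} and Beals et al.~\cite{BBCMW}.

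A maximal family of disjoint minimal sensitive blocks of $x$ meets every sensitive block of $x$, so fixing its union certifies $x$. The family has at most $\bs(f)$ members. Each member $B$ has size at most $\bs(f)$, since every single position in $B$ is sensitive for $x^B$.

To compute $f$, as long as its value is undetermined, choose a $1$-input consistent with the answers so far and query a smallest certificate for it. Suppose a $0$-input $x$ is still consistent after $t$ rounds. The positions where $x$ contradicts the certificate of a given round form a sensitive block of $x$, and they were all first queried in that round. So these blocks are disjoint and $t\leq\bs(f)$.
\end{enumerate}
\end{proof}

\subsection{Example: Tribes}
Split $n$ variables into $\sqrt n$ groups of size $\sqrt n$. The function $\tribes$ equals $1$ iff every group contains a $1$. Theorem~4 of~\cite{JK} gives $\log\prt_\epsilon(\tribes)=\Omega(n)$ for $\epsilon<1/16$. We obtain it by applying the triangle inequality to two inputs with the {\em same} value.

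\begin{Thm}\label{thm:tribes}
For every $\epsilon\in[0,1/2)$,
\[
\R_\epsilon(\tribes)\geq\frac12\log\prt_\epsilon(\tribes)\geq\frac{1-2\epsilon}4\,(n+\sqrt n).
\]
\end{Thm}
\begin{proof}
The first inequality is Part~1 of Theorem~\ref{thm:query}. Let $T$ be the set of inputs with exactly one $1$ in each group. If $x\in T$ and $x_j=1$, then flipping $j$ changes the value, so $d(x,x^j)\geq1-2\epsilon$ by Lemma~\ref{lem:d}(b).

Now let $x_k=0$, let $j$ be the position of the $1$ in the group of $k$, and move that $1$ to get $y=x^{\{j,k\}}\in T$. Since $x^k=y^j$, (c) and (a) give
\[
1-2\epsilon\leq d(x,x^j)\leq d(x,y)\leq d(x,x^k)+d(y,y^j).
\]
The map $(x,k)\mapsto(y,j)$ is an involution on the pairs with $x\in T$ and $x_k=0$. Hence the average of $d(x,x^k)$ over these pairs is at least $(1-2\epsilon)/2$. Averaging (d) over $T$, we get
\[
\log\prt_\epsilon(\tribes)\geq(1-2\epsilon)\sqrt n+\frac{1-2\epsilon}2\,(n-\sqrt n)=\frac{1-2\epsilon}2\,(n+\sqrt n).
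\]
\end{proof}

\subsection{Separations between bounds}
As in~\cite{JK}, the quadratic gap follows from Theorem~\ref{thm:tribes} and known upper bounds. Every input of $\tribes$ has a certificate of size $\sqrt n$, namely one $1$ from each group or a whole group of zeros. Two certificates of opposite kinds conflict at some position. Taking $p_x$ uniform on the certificate of $x$ therefore shows $\cadv(\tribes)\leq\sqrt n$.

H{\o}yer, Mosca and de Wolf~\cite{HMW} compute $\tribes$ with bounded error using $O(\sqrt n)$ quantum queries, and the acceptance probability of a $q$-query quantum algorithm is a polynomial of degree at most $2q$~\cite{BBCMW}. So $\tdeg_{1/3}(\tribes)=O(\sqrt n)$. The quantum adversary bound is $O(\sqrt n)$ as well, being a lower bound on quantum query complexity.

\section{Open Questions}
Our proofs suggest one question in each model.

\medskip
\noindent{\bf Communication Complexity}
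\begin{enumerate}
\item The distance $d$ makes sense for rectangles too, and Lemma~\ref{lem:d}(a) and (b) still hold. Are there substitutes for (c) and (d) which give a comparably short proof of the bound of Harsha and Jain~\cite{HJ} for the two-party $\tribes$ function?
\end{enumerate}

\noindent{\bf Query Complexity}
\begin{enumerate}
\item What is the right constant in $\log\prt_\epsilon(\tribes)=\Theta(n)$? Lemma~\ref{lem:d}(d) charges only for the cells that contain a single input.
\end{enumerate}

\end{document}
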